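# A local Monte Carlo method for charged particles with constant cost per move and the autocorrelation times of the global method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We modify the local Monte Carlo method of Maggs and Rossetto so that it samples the continuum Ewald distribution with no lattice error, and we prove that almost no sampling efficiency need be lost. For any $\varepsilon>0$, the autocorrelation time of every observable of the charges is at most $1+\varepsilon$ times its value under the Metropolis algorithm with exact energies. The mean work per move in equilibrium is bounded independently of the number of charges $N$. These statements hold at every temperature, in two and three dimensions, for the one-component plasma and for electrolytes with hard cores. The best tree-based implementations of the Metropolis algorithm take $O(\log N)$ operations per move at fixed accuracy. The proof also explains why a bounded amount of field relaxation per charge move is enough to saturate the mobility.

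## I. Introduction

The cost of a Monte Carlo estimate is the work per move multiplied by the number of moves needed to decorrelate the observable. For Coulomb systems it has been difficult to keep both factors small.

One approach is to keep the ordinary Metropolis chain, which we call the *global method*, and to speed up its energy differences. Direct summation takes $O(N)$ operations per move. Multipole schemes [1,2] and the recent kernel-splitting scheme of Gao, Jiang, Liang and Zhou [3] take $O(\log N)$ at a prescribed tolerance.

Another approach is to change the chain. The local method of Maggs and Rossetto [4,5] takes $O(1)$ operations per move, but it has lattice errors and slower dynamics. McClarty [6] measured both effects for the two-dimensional one-component plasma (OCP). The structure factor relaxed six to twelve times more slowly than with the global method, and near freezing both a longer-ranged correction to the potential and more field updates were needed. In the fluid, a few field updates per charge move saturated the mobility, which he interpreted with a simplified model. We know of no proof, for any version of the local method, that the slowing down stays bounded as $N\to\infty$.

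Here we construct a version for which the slowing down is bounded by a factor as close to one as desired. It has no lattice error and retains the $O(1)$ cost.

### A. Local electrostatics

The idea of Ref. [4] is to sample an electric field $E$ with weight $\exp(-\beta\|E\|^2/2)$, subject only to Gauss' law. For charge positions $x$, every allowed field can be written

$$E=E_\parallel(x)+\beta^{-1/2}T, \tag{1}$$

where $E_\parallel$ is the electrostatic field and $T$ lies in the space $\mathcal T$ of divergence-free fields. We include uniform fields in $\mathcal T$. The two terms are orthogonal, so in equilibrium $T$ is a standard Gaussian vector independent of $x$.

When a charge moves, Gauss' law can be restored by a local change of $E$. This change also shifts $T$. The shift is the trail that pulls the charge back and slows the dynamics.

### B. Overview

Section II defines the model, the global method and the lattice. Section III gives the algorithm and its relation to earlier work. The result is stated at the start of Section IV and proved in the rest of that section. The Appendix derives two estimates for the lattice Green's function. The work is entirely analytical.

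## II. Simulation methods

### A. Periodic systems

Consider $N$ charges $q_i$, with $|q_i|\le q$, in a periodic square or cube ($d=2,3$). We choose the unit of length so that the side $L$ is a power of two and

$$2^{-d}<N/L^d\le 1 .$$

The periodic distance in the maximum norm is written $|y|$. The energy is

$$H(x)=\sum_{i<j}\big[q_iq_jV(x_i-x_j)+u_{ij}(x_i-x_j)\big]. \tag{2}$$

Here $V$ is the Ewald potential, the periodic zero-mean solution of $-\nabla^2V=\delta-L^{-d}$. Any net charge is neutralized by a uniform background. The potentials $u_{ij}$ vanish beyond a distance $b$ and may include hard cores. We wish to sample $\pi\propto e^{-\beta H}$, assumed normalizable.

We put $g=\beta q^2$. The OCP has $q_i=q$ and $u_{ij}=0$, and its usual coupling in two dimensions is $\Gamma=g/2\pi$. The letters $C,c$ denote positive constants that depend only on $d$ and $b$.

Each charge attempts moves at rate one, so time is measured in sweeps. A move $m=(i,\xi)$ takes charge $i$ from $y=x_i$ to $y'=y+\xi$, producing the configuration $x'$. The step $\xi$ has a symmetric law $p$ supported in $|\xi|\le b$. We write $\bar m=(i,-\xi)$ for the reverse move and $\int dm=\sum_i\int p(d\xi)$. The global method accepts with probability

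$$c_m=\min\{1,e^{-\beta[H(x')-H(x)]}\}.$$

For a stationary reversible chain and an observable $f$ of mean zero, the integrated autocorrelation time is

$$\tau(f)=\langle f^2\rangle^{-1}\int_0^\infty\langle f(0)f(t)\rangle\,dt .$$

An average over a long time $t$ has variance $2\tau\langle f^2\rangle/t$. Let $\mathcal E(F)$ be the Dirichlet form of the chain: half the mean sum of the squared jumps of $F$ per unit time. The spectral theorem gives [7]

$$\tau(f)\langle f^2\rangle=\sup_F\big[2\langle fF\rangle-\mathcal E(F)\big], \tag{3}$$

where both sides may be infinite. The symbols $\tau_0$ and $\mathcal E_0$ will refer to the global method.

We count a real arithmetic operation, a memory access, a random number, and an evaluation of an elementary function or pair potential as one operation each. Since $V$ is a rescaling of one fixed function, its evaluation does not depend on $N$. This is the convention under which direct summation costs $O(N)$ per move.

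### B. Lattice discretization

The field lives on the links of a lattice of unit spacing. On the lattice, $\nabla$ is the forward difference, $\operatorname{div}=-\nabla^{\mathsf T}$, $\Delta=\operatorname{div}\nabla$, and $\|\cdot\|$ is the Euclidean norm. The Green's function $G$ has mean zero and satisfies $-\Delta G=\delta-L^{-d}$.

As in Ref. [6], a charge at $y$ is assigned to sites $z$ with the quadratic spline weights $s(y-z)$ of Hockney and Eastwood [8]. These form a probability distribution on the $3^d$ nearest sites, with mean $y$ and covariance $\frac14 I$ for every $y$. Gauss' law is $\operatorname{div}E=\rho$, where $\rho(z)$ is $\sum_iq_is(x_i-z)$ minus its spatial mean.

The lattice interaction and its error are

$$V_{\rm lat}(y,w)=\sum_{z,z'}s(y-z)s(w-z')G(z-z'),\qquad W(y,w)=V(y-w)-V_{\rm lat}(y,w).$$

Since $\|E_\parallel\|^2=\sum_{i,j}q_iq_jV_{\rm lat}(x_i,x_j)$, we have exactly $H=\frac12\|E_\parallel\|^2+H_{\rm res}$, with

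$$H_{\rm res}=\sum_{i<j}\big[q_iq_jW(x_i,x_j)+u_{ij}\big]-\tfrac12\sum_iq_i^2V_{\rm lat}(x_i,x_i).$$

Our chain will have the stationary weight

$$\exp\big[-\beta(\tfrac12\|E\|^2+H_{\rm res})\big]\quad\text{on}\quad\operatorname{div}E=\rho . \tag{4}$$

In the variables of Eq. (1), this is the product of $\pi$ and the standard Gaussian on $\mathcal T$.

The Appendix proves that, uniformly in $L$,

$$|\nabla G(z)|\le C|z|^{1-d}\qquad(|z|\ge2), \tag{5}$$

$$|W(y',w)-W(y,w)|\le C_W|y-w|^{-d-1}\qquad\big(|y'-y|\le b,\ \ |y-w|\ge8(b+3)\big), \tag{6}$$

where $C_W$ depends only on $d$ and $b$. Thus the change in the lattice error is absolutely summable over distant charges, although the change in the Coulomb interaction is not.

## III. Local method

The algorithm has three parameters: an integer $K\ge1$, a power of two $R_0\ge16(b+3)$, and a rate $\alpha>0$. We assume $L\ge R_0$, since otherwise direct summation already costs only $O(R_0^d)$ per move.

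### A. The radius of a move

Point charges can cluster without limit, so we let the size of an update depend on the local density.

Divide the cell into nested boxes of sides $r=1,2,4,\dots,L$. For a box $B$ of side $r$, let $B^+$ and $B^*$ be the concentric cubes of sides $3r$ and $5r$, taken as subsets of the periodic cell. Let $n(\cdot)$ count charges. We call $B$ *crowded* if $r\ge R_0$ and $n(B^+)>Kr^d$. The whole cell is never crowded.

Let $R(x;y)$ be twice the side of the largest crowded box containing $y$, or $R_0$ if there is none. If $y\in B$, then $B^+$ contains every point within distance $r$ of $y$. Therefore

$$\#\{j:|x_j-y|\le r\}\le Kr^d\quad\text{for every power of two } r\ge R(x;y). \tag{7}$$

The radius of a move is

$$R=\max\{R(x;y),\,R(x';y')\}.$$

It is the same for a move and its reverse.

### B. Charge move update

A move changes the lattice charge by $\sigma=q_i[s(y'-\cdot)-s(y-\cdot)]$. The usual update [5,6] solves $\operatorname{div}J_0=\sigma$ along a fixed snake-shaped path through the smallest block of sites containing both charge clouds. The field $J_0$ lies within $b+2$ of $y$, satisfies $\sum|J_0|\le Cq$, and changes sign when the move is reversed.

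We spread this trail over the radius $R$. Fix a smooth function $\chi$ equal to one for $|z|\le\frac12$ and zero for $|z|\ge1$. With $e_1$ a unit lattice vector, put

$$\psi_R(z)=\chi(z/R)\,[G(z)-G(Re_1)]\quad\text{for }R\le L/4,$$

and put $\psi_R=G$ for larger $R$. Let $\varphi_R=\delta+\Delta\psi_R$. The proposed field is $E+J$, where

$$J=\varphi_R*J_0-\nabla(\psi_R*\sigma) \tag{8}$$

and $*$ denotes lattice convolution. Gauss' law is preserved, because $\operatorname{div}J=(\varphi_R-\Delta\psi_R)*\sigma=\sigma$. Both terms of Eq. (8) vanish beyond a distance $2R$ from $y$.

We shall need the bound

$$|\varphi_R*J_0|\le CqR^{-d}\quad\text{on every link}. \tag{9}$$

For $R>L/4$ it follows from $\varphi_R=L^{-d}$. Otherwise the product rule gives $\varphi_R=\chi L^{-d}$ plus terms supported in the annulus $R/2-1\le|z|\le R+1$. These terms are bounded by $CR^{-1}|\nabla G|+CR^{-2}|G-G(Re_1)|$. The annulus is connected, so Eq. (5) makes both $O(R^{-d})$. This proves Eq. (9).

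Call a charge $j\ne i$ *near* if it lies within $R/2$ of $y$ or $y'$, and *far* otherwise. For a far charge put

$$w_j=q_iq_j[W(y',x_j)-W(y,x_j)].$$

Write the change in $\frac12\|E\|^2+H_{\rm res}$ as $\Delta_{\rm near}+\sum_{\rm far}w_j$. Then $\Delta_{\rm near}$ involves only the altered links, the self-energy of charge $i$, and the near charges. By Eq. (7) there are at most $KR^d$ near charges. We accept the move with probability

$$A_m=\min\{1,e^{-\beta\Delta_{\rm near}}\}\prod_{\rm far}\min\{1,e^{-\beta w_j}\}. \tag{10}$$

Reversal leaves $R$ and the set of far charges unchanged, and it changes the signs of $J$, $\Delta_{\rm near}$ and every $w_j$. The map $E\mapsto E+J$ is a translation. Hence Eq. (10) satisfies detailed balance for the weight (4).

The product in Eq. (10) can be realized without visiting all the far charges. For each $r=R,2R,\dots,L/2$, let $B_r$ be the box of side $r$ containing $y$. It is not crowded, so the charges of $B_r^+$ can be placed in $Kr^d$ numbered slots. Give each slot an independent Poisson number of *hits* with mean

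$$\lambda_r=C_Wg\,(r/2)^{-d-1}.$$

A hit is ignored unless its slot holds a far charge with $r/2<|x_j-y|\le r$. In that case it vetoes the move with probability $\beta\max(w_j,0)/\lambda_r$, which is at most one by Eq. (6). Each far charge belongs to exactly one of these shells. The probability of no veto is therefore exactly the product in Eq. (10).

The mean number of hits, $\sum_rKr^d\lambda_r$, is a geometric series, and

$$\beta\sum_{\rm far}|w_j|\le\sum_rKr^d\lambda_r\le\eta,\qquad\eta=2^{d+2}C_W\,gK/R_0 . \tag{11}$$

One draws the total number of hits first, and then a scale and a slot for each hit.

### C. Transverse field update

A heat-bath update along a divergence-free unit vector $v$ replaces $v\cdot E$ by a fresh Gaussian variable of variance $1/\beta$. It acts only on $T$. Plaquette updates are of this kind, and we use them on all scales.

Take one lattice plane. A function $Q$ on its $L\times L$ array of plaquettes defines a field $\operatorname{curl}Q$, the sum of the elementary loops with amplitudes $Q$. For $j=0,\dots,\log_2L$, take nested $2^j\times2^j$ subgrids of this array, and cut their squares into triangles along the $(1,1)$ diagonal. Let $\mathcal V_j$ be the space of functions that are linear on each triangle. It is spanned by the hat functions of the grid points, which we colour red and black as on a chessboard.

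A *cycle* in the plane has three stages.

1. For $j=\log_2L,\dots,1$, make heat-bath updates along the curls of all black hats of level $j$, and then of all red hats.
2. Repeat these updates in the opposite order.
3. Make heat-bath updates along the two uniform fields of the plane.

A cycle costs $O(L^2)$ in the standard multigrid implementation [9]. Indeed, an update needs only the scalar product of $E$ with the curl of a hat. Each hat is a combination of seven hats of the next finer level. The scalar products therefore pass to coarser levels, and the increments of $Q$ pass back, at a cost $O(4^j)$ on level $j$.

At rate $\alpha$ we choose one of the $d(d-1)/2$ plane orientations uniformly and perform a cycle in every plane with that orientation. This *refresh* costs $O(N)$. In a discrete simulation, each step is a refresh with probability $\alpha/(N+\alpha)$ and a charge move otherwise. Up to a constant factor, $\alpha$ is thus the number of elementary field updates per charge move, as in Ref. [6].

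### D. Literature

The separate parts of the algorithm have precedents. Duncan, Sedgewick and Coalson [10] coupled charge moves to nearby plaquettes. Levrel and Maggs [11] spread a charge temporarily while moving it, and Eq. (8) is a version of their update in which the spreading current is an exact gradient. Worm updates have been observed to relax the transverse field in $O(1)$ sweeps [12].

Multigrid Monte Carlo is due to Goodman and Sokal [9], and its size-independent convergence for Gaussian fields is known [9,13]. Section IV B adapts the classical V-cycle argument [14] to our setting.

The factorized filter is from Ref. [15], and its sampling by bounding rates follows the cell-veto and clock methods [16,17]. Applied to the full Coulomb potential in three dimensions, the cell-veto method of Ref. [16] takes $O(N^{1/3})$ work per unit displacement. We apply it only to the lattice error.

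If $T$ were redrawn before every move, the noise in the acceptance test would be that of the penalty method [18]. Chains with noisy acceptance tests have been compared with their exact counterparts in the pseudo-marginal literature [19,20], where the analogue of the lower bound in Eq. (13) is known. Section IV A uses Thoma's isotropic averaging argument [21], adapted to the periodic cell.

What we add is the comparison of Section IV C, which is uniform in $N$ although of order $N$ moves share each refresh. We also add the density-dependent radius, which makes this comparison compatible with exact sampling at bounded cost.

## IV. Results

We measure equilibrium crowding by

$$\mathcal M=\sum_{r=1,2,4,\dots,L}\big\langle n(B_r^*)\,\mathbf 1\{n(B_r^*)>Kr^d\}\big\rangle , \tag{12}$$

where $B_r$ is any box of side $r$. Its position does not matter, since $\pi$ is translation invariant.

**Theorem.** *The local chain is reversible, and its stationary charge distribution is exactly $\pi$. There are constants $C_1,C$, depending only on $d$ and $b$, such that the following hold when $R_0\ge C_1(1+gK)$.*

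*(a) For every observable $f(x)$ of finite, nonzero variance,*

$$\tau_0(f)\le\tau(f)\le\kappa\,\tau_0(f),\qquad\kappa=1+C(1+gK)\Big(\frac1{R_0}+\frac1\alpha\Big). \tag{13}$$

*The self-diffusion constants of any charge under the two methods satisfy $D_0/\kappa\le D\le D_0$.*

*(b) After an $O(N\log N)$ initialization, the mean work per attempted charge move in equilibrium, refreshes included, is at most*

$$C\,(KR_0^d+\alpha+K\mathcal M). \tag{14}$$

*(c) For the OCP one can choose $K\le C(1+1/g)$ so that $\mathcal M\le C$. If every pair of charges has a hard core, one can choose $K$, depending only on $d$ and the smallest core diameter, so that $\mathcal M=0$.*

For $0<\varepsilon\le1$, taking $R_0$ and $\alpha$ of order $(1+gK)/\varepsilon$ gives $\kappa\le1+\varepsilon$. For the OCP the work per move is then at most

$$C\Big(1+\frac1g\Big)\Big(\frac{1+g}{\varepsilon}\Big)^d\qquad\text{for all }N. \tag{15}$$

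No assumption is made about screening, decay of correlations or the phase of the system.

### A. Crowding in the one-component plasma

For hard cores, part (c) follows from a packing bound. For the OCP, let $n(r)$ be the number of charges within Euclidean distance $r\ge1$ of a fixed point. We first show that, for a suitable $K_1=C(1+1/g)$,

$$\pi\{n(r)=n,\ n(5r)\le5^dn\}\le e^{-n}\qquad\text{whenever } n\ge K_1r^d. \tag{16}$$

Let $U$ be the uniform probability density on a ball of radius $4r$. Let $V_\infty$ be the free-space Coulomb potential, and put $\Phi=V_\infty-V_\infty*U$. By Newton's theorem, $\Phi$ is positive inside the ball and zero outside it. Scaling gives $\int\Phi\le Cr^2$, and $\Phi\ge cr^{2-d}$ at distances up to $2r$. Comparing Fourier coefficients gives

$$(V*U)(y)=V(y)-\sum_{l\in\mathbb Z^d}\Phi(y+Ll)+L^{-d}\!\int\Phi .$$

In particular $V*U\le V+Cr^2L^{-d}$, and so $V*U*U\le V*U+Cr^2L^{-d}$.

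Take a configuration $x$ in the event of Eq. (16). Displace its $n$ inner charges independently with law $U$, obtaining $\tilde x$. At most $nN\le nL^d$ pairs are affected, and any two inner charges start within $2r$ of each other. The mean change of $\beta H$ is therefore at most

$$g\big[-cr^{2-d}n(n-1)+Cnr^2\big].$$

If $K_1$ exceeds a suitable constant, this is at most $-cgK_1n$. With $K_1=C(1+1/g)$ it is at most $-(5^d+1)n$. Jensen's inequality then gives

$$e^{-\beta H(x)}\le e^{-(5^d+1)n}\big\langle e^{-\beta H(\tilde x)}\big\rangle_U .$$

Integrate this over the event. For a given $\tilde x$ and a given set of displaced charges, the integral of the displacement density over their original positions is at most one. The displaced charges remain within $5r$ of the centre, where $\tilde x$ has at most $5^dn$ charges. There are thus at most $2^{5^dn}$ choices of the set. Dividing by the partition function proves Eq. (16).

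Now suppose only that $n(r)\ge K_1r^d$. Let $r'$ be the largest of $r,5r,25r,\dots$ for which $n(r')\ge K_1r'^d$. Then $n(5r')\le5^dn(r')$, so Eq. (16) applies at $r'$. Since $n(r)\le n(r')$,

$$\big\langle n(r)\mathbf 1\{n(r)\ge K_1r^d\}\big\rangle\le\sum_{j\ge0}\ \sum_{n\ge K_1(5^jr)^d}ne^{-n}\le Ce^{-r/2}.$$

The cube $B_r^*$ lies in a ball of radius $5r$. Taking $K=\lceil5^dK_1\rceil$ and summing over $r$ proves part (c).

### B. Transverse field relaxation

We show that a refresh is reversible and has spectral gap at least

$$\gamma=\tfrac1{41}\quad(d=2),\qquad\gamma=\tfrac1{123}\quad(d=3). \tag{17}$$

A heat-bath update acts on the mean of $T$ as an orthogonal projection. We first bound the product of these projections in one plane.

For $Q\in\mathcal V_j$, the quantity $\|\operatorname{curl}Q\|^2$ equals the Dirichlet integral of $Q$. On right triangles this is $\|Q\|_A^2=Q\cdot AQ$, where $A$ is the five-point matrix of level $j$, with diagonal $4$, acting on the grid values. We identify functions that differ by a constant, so that $\mathcal V_0=\{0\}$.

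Let $S$ be the action of the black and then the red updates on $\mathcal V_j$, and put $w=SQ$. Let $e$ be the increment made by the red updates. Then $Aw$ vanishes on red points, and on a black point it is minus the sum of $e$ over the four neighbours. The red updates lower $\|\cdot\|_A^2$ by $4\|e\|^2$, and the black updates do not raise it. Hence

$$\|Aw\|^2\le16\|e\|^2\le4\big(\|Q\|_A^2-\|w\|_A^2\big). \tag{18}$$

Let $\Pi$ be the $A$-orthogonal projection onto $\mathcal V_{j-1}$, and let $w_c\in\mathcal V_{j-1}$ agree with $w$ on the coarser grid. At each remaining point, $w-w_c$ is minus half a horizontal, vertical or diagonal second difference of $w$. The Fourier multipliers of these differences have magnitudes $\ell_1,\ell_2,\ell_3$, where $\ell_1+\ell_2\le8$ is the multiplier of $A$ and $\ell_3\le2(\ell_1+\ell_2)$. It follows that $\|w-w_c\|^2\le\frac54\|Aw\|^2$, and

$$\|(I-\Pi)w\|_A^2\le\|w-w_c\|_A^2\le10\|Aw\|^2 . \tag{19}$$

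The updates on levels $j$ and below act on $\mathcal V_j$ as

$$M_j=S^\dagger(I-\Pi+M_{j-1}\Pi)S ,$$

which is symmetric and nonnegative in the $A$ product. Suppose that $M_{j-1}\le\frac{40}{41}$, as is trivially true for $j=1$. Equations (18) and (19) give

$$(Q,M_jQ)_A\le\tfrac1{41}\|(I-\Pi)w\|_A^2+\tfrac{40}{41}\|w\|_A^2\le\tfrac{40}{41}\|Q\|_A^2 .$$

By induction the bound holds on every level.

The curls and the two uniform fields are mutually orthogonal and span the divergence-free fields of a plane. Let $P_{\mu\nu}$ project onto the sum of these spaces over all planes of orientation $\mu\nu$. The cycles of that orientation then act on the mean of $T$ by a symmetric matrix satisfying

$$0\le M_{\mu\nu}\le I-P_{\mu\nu}/41 .$$

We also have $\sum_{\mu<\nu}P_{\mu\nu}\ge I$ on $\mathcal T$. This is clear for uniform fields. At a wave vector $k\ne0$, put $\omega_\mu=1-e^{-ik_\mu}$, so that an amplitude $v$ is transverse when $\sum_\mu\omega_\mu v_\mu=0$. The vector $\omega_\nu e_\mu-\omega_\mu e_\nu$ lies in the range of $P_{\mu\nu}$ and has length at most $\|\omega\|$. Lagrange's identity gives

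$$\sum_{\mu<\nu}\|P_{\mu\nu}v\|^2\ge\|\omega\|^{-2}\sum_{\mu<\nu}|\bar\omega_\nu v_\mu-\bar\omega_\mu v_\nu|^2=\|v\|^2 .$$

The average of $M_{\mu\nu}$ over orientations is therefore at most $(1-\gamma)I$.

It remains to treat nonlinear functions of $T$. Hermite polynomials of degree $n$ can be identified with symmetric tensors of rank $n$. A Gaussian conditional expectation acts on them as the $n$th tensor power of the corresponding projection [22]. The cycles of one orientation thus act as $M_{\mu\nu}^{\otimes n}$. This is symmetric and, for $n\ge1$, bounded by $M_{\mu\nu}\otimes I\otimes\dots\otimes I$. Averaging over orientations proves Eq. (17).

### C. Autocorrelation times of charges

Let $\langle\cdot\rangle_T$ denote the Gaussian average at fixed $x$. For a square-integrable $F(x,T)$, put $\bar F=\langle F\rangle_T$ and $h=F-\bar F$. The Dirichlet form of the local chain is $\mathcal E=\mathcal E_{\rm ch}+\mathcal E_{\rm tr}$, with one term from charge moves and one from refreshes. By Eq. (17),

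$$\mathcal E_{\rm tr}(F)\ge\alpha\gamma\langle h^2\rangle . \tag{20}$$

Our aim is to prove

$$\mathcal E_0(\bar F)\le\kappa\,\mathcal E(F). \tag{21}$$

*A single move.* Let $P$ project onto $\mathcal T$. A move shifts $T$ by $\theta_m=\beta^{1/2}PJ$. The gradient in Eq. (8) is removed by $P$, so Eq. (9) gives

$$\theta_m=\beta^{1/2}P(\varphi_R*J_0),\qquad\|\theta_m\|^2\le CgR_0^{-d}. \tag{22}$$

By Eq. (1),

$$\beta\Delta_{\rm near}=\beta[H(x')-H(x)]+\theta_m\cdot T+\tfrac12\|\theta_m\|^2-\beta\sum_{\rm far}w_j .$$

We use the inequality $\min(1,uv)\ge\min(1,u)\min(1,v)$ for $u,v\ge0$. In Eq. (10), the negative $w_j$ can reduce only the first factor, and the positive $w_j$ only the product. Equation (11) therefore gives

$$A_m\ge e^{-\eta}c_m\,a_m(T),\qquad a_m(T)=\min\{1,e^{-\theta_m\cdot T-\|\theta_m\|^2/2}\}. \tag{23}$$

A Gaussian integral, together with Eq. (22) and $d\ge2$, gives

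$$\langle a_m\rangle_T=\operatorname{erfc}\big(\|\theta_m\|/\sqrt8\big)\ge a_*,\qquad a_*=1-C\sqrt g/R_0 . \tag{24}$$

*All moves together.* The key estimate is that, for every configuration $x$ and every $v\in\mathcal T$,

$$\int dm\,(\theta_m\cdot v)^2\le\Lambda\|v\|^2,\qquad\Lambda=CgK . \tag{25}$$

The left side is a sum over $N$ charges, but $\Lambda$ does not depend on $N$.

To prove this, define for any link field $v$

$$v_i^*=\sup_r\ r^{-d}\sum_{|e-x_i|\le2r}|v(e)|,$$

where links $e$ are located at their midpoints and $r$ runs over powers of two with $r\ge R(x;x_i)$. Equations (9) and (22) give $|\theta_m\cdot v|\le C\sqrt g\,v_i^*$ for $v\in\mathcal T$ and every move of charge $i$.

For each charge with $v_i^*>t$, choose a radius $r_i$ at which the expression exceeds $t$. From the cubes of half-side $2r_i$ about these charges, select a disjoint family greedily in order of decreasing size. Every such charge lies within $4r_j$ of some selected centre $x_j$. By Eq. (7),

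$$\#\{i:v_i^*>t\}\le\sum_{\rm selected}K(4r_j)^d\le\frac{4^dK}{t}\sum_e|v(e)| .$$

Also $v_i^*\le C\max|v|$. Links on which $|v(e)|\le ct$ therefore contribute at most $t/2$ to $v_i^*$. Applying the last bound to the remaining links gives

$$\#\{i:v_i^*>t\}\le\frac{CK}{t}\sum_{|v(e)|>ct}|v(e)| .$$

Multiplying by $2t$ and integrating over $t$ gives $\sum_i(v_i^*)^2\le CK\|v\|^2$. This proves Eq. (25).

*The memory carried by the field.* Put $k(x,m)=\langle a_mh\rangle_T$. The gradient of $a_m$ with respect to $T$ is $\theta_m$ times a number of magnitude at most one. We use the Gaussian Poincaré inequality, $\operatorname{Var}_TY\le\langle\|\nabla_TY\|^2\rangle_T$, with $Y=\int dm\,k\,a_m$. By Cauchy–Schwarz and Eq. (25), the component of $\nabla_TY$ along any unit vector is at most $(\Lambda\int dm\,k^2)^{1/2}$. Hence

$$\operatorname{Var}_TY\le\Lambda\int dm\,k^2 .$$

On the other hand, $\int dm\,k^2=\langle hY\rangle_T\le(\langle h^2\rangle_T\operatorname{Var}_TY)^{1/2}$, because $\langle h\rangle_T=0$. Together these give

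$$\int dm\,k(x,m)^2\le\Lambda\langle h^2\rangle_T . \tag{26}$$

*The comparison.* For functions of $(x,m)$ define the norm

$$\|Z\|_*^2=\tfrac12\int\pi(dx)\int dm\,c_m\,Z(x,m)^2 .$$

By detailed balance for the global method, it is invariant under $(x,m)\mapsto(x',\bar m)$. Also $\mathcal E_0(\bar F)=\|\bar F(x')-\bar F(x)\|_*^2$.

Write $\delta F=F(x',T+\theta_m)-F(x,T)$. Equation (23), Cauchy–Schwarz and $a_m\le1$ give

$$\mathcal E_{\rm ch}(F)=\tfrac12\int\pi(dx)\int dm\,\langle A_m(\delta F)^2\rangle_T\ \ge\ e^{-\eta}\,\|\langle a_m\,\delta F\rangle_T\|_*^2 . \tag{27}$$

The Gaussian density at $T$, multiplied by $a_m(T)$, is the smaller of the densities at $T$ and $T+\theta_m$. The reverse move has shift $-\theta_m$. Changing variables in the first term of $\delta F$ therefore gives

$$\langle a_m\,\delta F\rangle_T=\langle a_m\rangle_T\,[\bar F(x')-\bar F(x)]+k(x',\bar m)-k(x,m). \tag{28}$$

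The last two terms have equal norms, and Eqs. (20) and (26) give $\|k\|_*^2\le\Lambda\mathcal E_{\rm tr}(F)/2\alpha\gamma$. The triangle inequality, with Eqs. (24) and (27), now yields

$$a_*\,\mathcal E_0(\bar F)^{1/2}\le e^{\eta/2}\,\mathcal E_{\rm ch}(F)^{1/2}+\Big(\frac{2\Lambda}{\alpha\gamma}\Big)^{1/2}\mathcal E_{\rm tr}(F)^{1/2}.$$

For $C_1$ large enough we have $a_*\ge\frac12$ and $\eta\le1$. A last use of Cauchy–Schwarz gives

$$\mathcal E_0(\bar F)\le a_*^{-2}\Big(e^\eta+\frac{2\Lambda}{\alpha\gamma}\Big)\mathcal E(F).$$

Inserting Eqs. (11), (24) and (25) proves Eq. (21), with $\kappa$ as in Eq. (13).

For an observable $f(x)$ we have $\langle fF\rangle=\langle f\bar F\rangle$. Equations (3) and (21) then give $\tau(f)\le\kappa\tau_0(f)$.

For the opposite inequality, detailed balance gives

$$\langle A_m\rangle_T=e^{-\beta[H(x')-H(x)]}\langle A_{\bar m}\rangle_T ,$$

so $\langle A_m\rangle_T\le c_m$. Hence $\mathcal E(F)\le\mathcal E_0(F)$ when $F$ depends only on $x$. Restricting Eq. (3) to such $F$ gives $\tau(f)\ge\tau_0(f)$.

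*Mobility.* Let $X$ be one Cartesian component of the unwrapped position of a charge. For a reversible chain its diffusion constant is [7,23]

$$D=\lim_{t\to\infty}\frac{\langle[X(t)-X(0)]^2\rangle}{2t}=\inf_F\mathcal E(X+F),$$

where $F$ is a function of the periodic state. The jump of $X$ in a move does not depend on $T$. It can therefore be added to both $\delta F$ and $\bar F(x')-\bar F(x)$ without affecting any step above. This gives $D_0/\kappa\le D\le D_0$ and completes part (a).

Equations (20) and (21) also control the slowest mode of the whole system. Since $\operatorname{Var}F=\operatorname{Var}\bar F+\langle h^2\rangle$, the inverse spectral gaps satisfy

$$t_{\rm rel}\le\kappa\,t_{{\rm rel},0}+1/\alpha\gamma .$$

The same two equations show that the local chain is ergodic whenever the global chain is.

### D. The speed of the local algorithm

One fast Fourier transform calculation supplies $G$ and the initial field. The tables of $\psi_R$ and $\varphi_R$ have total size $O(N)$.

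We keep a list of the charges in each unit box. For every box we store its number of charges and the side of the largest crowded box containing it. Then $R(x;y)$ is a single lookup. To find $R(x';y')$, we update these records provisionally and restore them if necessary. There are four contributions to the work.

*Counts.* The counts change only at scales on which the move crosses a box boundary. We work upwards and stop at the first scale on which it does not. In equilibrium $y$ is uniformly distributed, so a crossing at scale $r$ has probability at most $db/r$. The mean cost of updating the counts and rechecking the adjacent boxes is thus $O(1)$.

*Hits.* The charge in a given slot at scale $r$ is found by descending through the counts, in $O(\log r)$ operations. The mean cost of the hits is $O(1+\sum_{r\ge R_0}gKr^{-1}\log r)$, where $r$ runs over powers of two. This is $O(\log R_0)$.

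*Refreshes.* These cost $O(\alpha L^d)$ per sweep, or $O(\alpha)$ per move.

*Local energies and crowded boxes.* Computing $J$ and $\Delta_{\rm near}$ costs $O(KR^d)$. When a box of side $r$ becomes or ceases to be crowded, one pass through its sub-boxes repairs the records at a cost $O(r^d)$.

Any cost here beyond $O(KR_0^d)$ is due to a box $B$ that is crowded in $x$ or $x'$ and has $y$ or $y'$ in $B^+$. Both $y$ and $y'$ then lie in $B^*$, so $n(B^*)>Kr^d$ already in $x$. The excess cost of a move of charge $i$ is therefore at most

$$CK\sum_Br^d\,\mathbf 1\{x_i\in B^*,\ n(B^*)>Kr^d\},$$

where $r$ is the side of $B$. We sum over $i$ and average over $\pi$. There are $(L/r)^d$ boxes of side $r$, so the excess per sweep is at most $CKL^d\mathcal M$.

Since $L^d<2^dN$, the four contributions add up to Eq. (14). This proves part (b) and completes the proof of the theorem.

## V. Summary and conclusions

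1. The local method can sample the Ewald distribution exactly. The lattice error is corrected at all distances, directly for near charges and by random vetoes for far ones. The uniform field is sampled as part of $T$ and introduces no bias.

2. Every autocorrelation time, and the mobility, can be brought within a factor $1+\varepsilon$ of the global value with parameters that do not depend on $N$. This holds at all temperatures, including near and below freezing, where it means that the local method is essentially no slower than the global one.

3. For the OCP and for hard-core electrolytes, the equilibrium work per move is $O(1)$. A given statistical error therefore costs $O(N\tau_0)$ operations, compared with $O(N\tau_0\log N)$ for the tree methods [1–3].

4. Reference [6] asked why the field need not relax across the system after each charge move. For the present algorithm the answer is Eq. (25). Different charges couple to nearly orthogonal components of $T$, so one refresh serves all of them. The remaining loss of mobility is $O(1/R_0+1/\alpha)$.

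5. The theorem concerns the modified algorithm, and we make no corresponding claim for plaquette updates alone. The cost bound is an equilibrium average and does not cover equilibration from an arbitrary start. The constants have not been optimized, and we have not determined the system size at which the method would overtake a tree code in practice.

## Appendix: Lattice approximation to the Ewald potential

We use a standard Fourier estimate. Suppose $m(k)$ is smooth for $k\ne0$ and satisfies $|\partial^am(k)|\le C_a|k|^{\nu-|a|}$ for all multi-indices $a$, with $\nu>-d$. We say that $m$ has order $\nu$. Then, away from $y=0$ and uniformly in $L$,

$$\Big|L^{-d}\sum_{k\in(2\pi/L)\mathbb Z^d\setminus\{0\}}m(k)e^{ik\cdot y}\Big|\le C|y|^{-d-\nu}, \tag{A1}$$

where the series is understood as a distribution.

To see this, divide $m$ smoothly into pieces supported at $|k|\simeq\Omega$, with $\Omega$ an integer power of two. Only pieces with $\Omega\ge c/L$ contribute. Integration by parts and Poisson summation bound each contribution by $C_n\Omega^{d+\nu}(1+\Omega|y|)^{-n}$ for any $n>d$. Taking also $n>d+\nu$ and summing over $\Omega$ gives Eq. (A1).

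The multiplier of $G$ is $1/\ell(k)$, where $\ell(k)=\sum_\mu4\sin^2(k_\mu/2)$. Let $\vartheta(k)$ be a smooth even cutoff, equal to one near zero and supported inside the Brillouin zone. Let $\tilde G(y)$ be the function on the continuous cell with multiplier $\vartheta/\ell$.

On the lattice, $G-\tilde G$ has the smooth periodic multiplier $(1-\vartheta)/\ell$. It therefore decays faster than any power of $|z|$, uniformly in $L$. The gradient of $\tilde G$ has order $-1$, so Eq. (A1) proves Eq. (5).

Now put $Z=\tilde G-V$. Since $\ell(k)=k^2+O(k^4)$ is analytic, $\nabla Z$ has order $1$. So do the third derivatives of $V$. Both are thus $O(|y|^{-d-1})$, and on the lattice

$$G(z)=V(z)+Z(z)+O(|z|^{-d-1}).$$

Let $r=|y-w|\ge7(b+3)$. In the definition of $V_{\rm lat}$, write $z-z'=y-w+\zeta$. Under the assignment weights, $\zeta$ has mean zero and covariance $\frac12I$, and $|\zeta|\le3$. We expand $V$ to second order in $\zeta$ and $Z$ to zeroth order, obtaining

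$$V_{\rm lat}(y,w)=V(y-w)+\tfrac14\nabla^2V(y-w)+Z(y-w)+O(r^{-d-1}).$$

Away from the origin $\nabla^2V=L^{-d}$, so

$$W(y,w)=-\tfrac14L^{-d}-Z(y-w)+O(r^{-d-1}).$$

When $y$ moves by at most $b$, the constant cancels and $Z$ changes by $O(r^{-d-1})$. This proves Eq. (6).
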